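\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\allowdisplaybreaks[4]
\title[Linear hypotheses for generalized Abel equations]{A necessary and sufficient criterion for linear hypotheses to bound the number of periodic solutions of $\dot x=\sum_{i=0}^m a_i(t)x^i$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\begin{abstract}
Huang and Liang proved that the equation $\dot x=S(x,t)=\sum_{i=0}^m a_i(t)x^i$ has at most $m$ isolated periodic solutions if $S$ has alternating signs on $m$ straight lines. We replace their hypothesis by an arbitrary system of homogeneous linear inequalities on the coefficients, and determine exactly which systems bound the number of isolated periodic solutions. The lines on which a system fixes the sign of $S$ cut the plane into strips. In each strip, either one of three explicit differential inequalities can be solved, and there are at most $m$ isolated periodic solutions, or arbitrarily many hyperbolic ones occur. The sharp bound in a strip is the largest odd integer not exceeding $m$. In the whole plane the maximum is either infinite or at most $16m^2$, and the order $m^2$ is optimal. The theorem of Huang and Liang is a special case of the first inequality. We also show that their hypothesis is the only prescription of signs on straight lines that gives any bound.
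\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statements of main results}

Let $m\ge3$ and $a_0,\dots,a_m\in C^\infty([0,1])$. We study the generalized Abel equation
\begin{equation}\label{abel}
\dot x=S(x,t)=\sum_{i=0}^m a_i(t)x^i,\qquad x\in\R .
\end{equation}
By a \emph{periodic solution} we mean a solution on $[0,1]$ with $x(0)=x(1)$. The isolated ones describe the limit cycles of many planar polynomial systems, and estimating their number is a classical problem; see the survey \cite{Gas}. Lins Neto \cite{LN} showed that this number is unbounded already for $m=3$. Every estimate therefore needs a hypothesis on the coefficients.

The oldest hypotheses fix the sign of one coefficient. For $m=3$ there are at most three isolated periodic solutions if $a_3$ keeps its sign (Pliss \cite{Pl}), or if $a_0\equiv0$ and $a_2$ keeps its sign (Gasull and Llibre \cite{GL}). Gasull and Guillamon \cite{GG} treated equations of higher degree with few monomials. \'Alvarez, Gasull and Giacomini \cite{AGG} found that for $S=a_3x^3+a_2x^2$ it is enough to fix the sign of a linear combination of $a_2$ and $a_3$. For the full equation, Huang and Liang \cite{HL} introduced the following condition.

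\smallskip
\noindent\textbf{(H)} \emph{For some $\lambda_1<\dots<\lambda_m$ and some $\sigma=\pm1$, we have $\sigma(-1)^iS(\lambda_i,t)\ge0$ for all $i$ and $t$.}
\smallskip

\noindent They proved that it gives at most $m$ isolated periodic solutions, counted with multiplicities. In \cite{HL2} they obtained the maximum $4$ for $m=3$ and $a_0a_2<0$. Other criteria for the cubic equation, some of which use moving curves or the special form of the coefficients, can be found in \cite{BCF,HTZ,YHL}.

The hypotheses listed above are sufficient conditions of one common type: they impose linear inequalities on $(a_0(t),\dots,a_m(t))$ for every $t$. Our aim is to decide, for \emph{every} hypothesis of this type, whether it gives a bound, and how large that bound can be.

Let $\PP_m$ be the space of real polynomials of degree at most $m$. A \emph{linear hypothesis} is a closed convex cone $K\subset\PP_m$, that is, the solution set of a finite or infinite system of non-strict homogeneous linear inequalities. We call \eqref{abel} a \emph{$K$-equation} if $S(\cdot,t)\in K$ for all $t$. Let $N(K)$ be the supremum of the number of isolated periodic solutions over all $K$-equations. Let $N(K,I)$ be the same supremum for the solutions that lie in an interval $I$. Multiplicities are counted only where we say so.

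A point $x$ is \emph{free} if $P(x)$ takes both signs as $P$ runs through $K$. The free points form an open set, whose components we call the \emph{free intervals}. Every non-constant periodic solution lies in a free interval (Lemma \ref{oneway}). For $k=1,2,3$ we propose the following hypothesis on a free interval $I$.

\smallskip
\noindent\textbf{(D$_k$)} \emph{There are a locally Lipschitz function $p$ on $I$ and a sign $\sigma=\pm1$ such that, almost everywhere on $I$,
\[
\sigma\,\LL_{k,p}P\ge0\quad\text{for all }P\in K,\qquad\text{where}\quad
\LL_{k,p}P=P^{(k)}+(k-1)pP'+p'P .
\]}

Write $m^*$ for the largest odd integer not exceeding $m$.

\begin{thm}\label{thm1}
Let $K$ be a linear hypothesis and let $I$ be a free interval.
\begin{itemize}
\item[(i)] If \textbf{\upshape(D$_1$)}, \textbf{\upshape(D$_2$)} or \textbf{\upshape(D$_3$)} holds on $I$, then $N(K,I)$ is at most $1$, $2$ or $m^*$, respectively. The bound $m^*$ is sharp for every $m$.
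\item[(ii)] If none of them holds on $I$, then there are $K$-equations with arbitrarily many hyperbolic periodic solutions in $I$.
\end{itemize}
\end{thm}

There may be infinitely many free intervals. Nevertheless the criterion extends to the whole line.

\begin{thm}\label{thm2}
\begin{itemize}
\item[(i)] $N(K)$ is finite if and only if on each free interval one of \textbf{\upshape(D$_1$)}, \textbf{\upshape(D$_2$)}, \textbf{\upshape(D$_3$)} holds. In that case $N(K)\le16m^2$.
\item[(ii)] For every sufficiently large $m$ there is a polyhedral cone $K\subset\PP_m$ with $m^2/100\le N(K)<\infty$.
\end{itemize}
\end{thm}

Thus the order of the bound is optimal. We do not determine the best constant. When only the first inequality is needed, the bound $m$ holds on the whole line in a more precise form. Put
\[
\bar S(x)=\int_0^1S(x,t)\,dt .
\]

\begin{thm}\label{thm3}
Assume that \textbf{\upshape(D$_1$)} holds on every free interval. Then a $K$-equation has at most as many isolated periodic solutions as $\bar S$ has distinct real zeros, and $N(K)\le m$. If its isolated periodic solutions in the free intervals are hyperbolic, then the bound $m$ holds with multiplicities. All these assumptions are satisfied under \textbf{\upshape(H)}.
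\end{thm}

This contains the theorem of \cite{HL}. Theorem \ref{thm1} also yields the converse of that theorem.

\begin{cor}\label{lines}
Let $\lambda_1<\dots<\lambda_r$, let $\sigma_1,\dots,\sigma_r\in\{\pm1\}$, and let $K=\{P\in\PP_m:\sigma_iP(\lambda_i)\ge0\text{ for all }i\}$. If the sequence $(\sigma_i)$ has at least $m-1$ sign changes, so that \textbf{\upshape(H)} holds, then $N(K)\le m$. Otherwise $N(K)=\infty$, however large $r$ is.
\end{cor}

\begin{rem}\label{edge}
The criterion is explicit when $K$ contains $\pm f$ for some $f>0$ on $I$. (A cone given by at most $m$ inequalities always contains a line.) Put $D=f\,d/dx$ and $\phi=P/f$. Then \textbf{(D$_1$)}, \textbf{(D$_2$)}, \textbf{(D$_3$)} say respectively that
\[
D\phi,\qquad D^2\phi+\alpha D\phi,\qquad D^3\phi+\alpha D\phi
\]
has one and the same weak sign on $I$ for all $P\in K$, where $\alpha$ is a \emph{constant}. This is verified in Section \ref{prelim}.
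\end{rem}

The three inequalities have classical origins. \textbf{(D$_1$)} is a Dulac condition, as in \cite{AGG,HL}. \textbf{(D$_2$)} and \textbf{(D$_3$)} are coordinate-free forms of the sign conditions on $\partial_x^2S$ and $\partial_x^3S$ used by Lloyd \cite{Ll} and in \cite{GG}. For $m=3$, the hypothesis of Pliss is \textbf{(D$_3$)} with $p=0$, and $a_0\le0\le a_2$ gives \textbf{(D$_2$)} with $p=-3/x$. The new points are that no other mechanism exists, and that \textbf{(D$_3$)} with arbitrary $p$ gives the bound $m^*$ although the classical bound $3$ fails.

The work closest to the proof of Theorem \ref{thm1}(ii) is that of Asaoka, Shinohara and Turaev \cite{AST}. They showed that the signs of the nonlinearity and of the Schwarzian derivative govern the creation of flat periodic points by smooth perturbations of semigroup actions on an interval. Here no perturbation outside $K$ is allowed. Lemma \ref{whole} is also related to Lawson's description of maximal subsemigroups of solvable Lie groups \cite{Law}, and Lemma \ref{potential} imitates the Ma\~n\'e potential of weak KAM theory. For equations made of two autonomous pieces, the zeros of $\bar S$ were used in \cite{THZ}.

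Section \ref{prelim} contains four lemmas. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec3} and \ref{sec4}. Section \ref{sec5} treats Theorem \ref{thm3} and Corollary \ref{lines}.

\section{Preliminaries}\label{prelim}

Let $\varphi_t(x_0)$ be the solution of \eqref{abel} with initial value $x_0$. The return map $H=\varphi_1$ is analytic and increasing on an open interval. If $H=\id$, no periodic solution is isolated. When proving upper bounds we therefore assume $H\ne\id$, so that all periodic solutions are isolated. The initial values of the solutions that stay in a given open interval again form an open interval.

We often use the following consequence of Gronwall's inequality.

\smallskip
\noindent\textbf{(G)} \emph{If $\dot y\ge-C|y|$ whenever $|y|$ is small, then each of the inequalities $y\ge0$ and $y>0$, once true, remains true at later times. In particular, if $y$ vanishes somewhere in $[0,1]$, then $y(0)\le0\le y(1)$.}

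\begin{lem}\label{oneway}
A periodic solution of a $K$-equation either lies in a free interval, or is identically equal to a non-free point $\lambda$ with $S(\lambda,t)\equiv0$.
\end{lem}

\begin{proof}
Suppose that $x(t)$ meets a non-free point $\lambda$, and say $S(\lambda,t)\ge0$ for all $t$. Apply \textbf{(G)} to $y=x-\lambda$. Periodicity gives $y(0)=y(1)=0$, and then $y\equiv0$.
\end{proof}

For an increasing local diffeomorphism $g$ put
\[
c_1(g)=\log g',\qquad c_2(g)=\frac{g''}{g'},\qquad c_3(g)=\frac{g'''}{g'}-\frac32\Big(\frac{g''}{g'}\Big)^2 .
\]
For fixed $k\in\{1,2,3\}$ and a function $p$ define
\[
g^*p=(g')^{k-1}\,p\circ g+c_k(g).
\]
The chain rule gives $(g\circ h)^*p=h^*(g^*p)$. Differentiating this identity along the flow, we get
\begin{equation}\label{lie}
\frac{\partial}{\partial t}\,\varphi_t^*p(x)=\varphi_t'(x)^{k-1}\,\big(\LL_{k,p}S(\cdot,t)\big)\big(\varphi_t(x)\big)
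\end{equation}
whenever $p$ is differentiable at $\varphi_t(x)$.

It follows that \textbf{(D$_k$)} does not depend on the coordinate. Indeed, if $u$ is a smooth increasing coordinate and $\tilde P\circ u=u'P$, then $\LL_{k,u^*\tilde p}P=(u')^{k-1}(\LL_{k,\tilde p}\tilde P)\circ u$. In the situation of Remark \ref{edge} take $u=\int dx/f$. The fields $\pm f$ become $\pm1$, which forces $\tilde p'=0$. This proves the remark.

\begin{lem}\label{mono}
Assume that \textbf{\upshape(D$_k$)} holds on $I$. Then $\sigma(H^*p-p)\ge0$ at the initial values of all solutions of a $K$-equation that stay in $I$.
\end{lem}

\begin{proof}
The function $t\mapsto\sigma\varphi_t^*p(x)$ is Lipschitz. By \eqref{lie} and Fubini's theorem it is non-decreasing for almost every $x$. By continuity it is so for every $x$.
\end{proof}

The next lemma turns information about two solutions into information about a single polynomial.

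\begin{lem}\label{two}
Let $\xi(t)<\zeta(t)$ be solutions of a $K$-equation in a free interval, not both periodic, with $\xi(1)\ge\xi(0)$ and $\zeta(1)\le\zeta(0)$. Then there are $t\in[0,1]$ and $P\in K\setminus\{0\}$ such that $P(\xi(t))\ge0\ge P(\zeta(t))$.
\end{lem}

\begin{proof}
Suppose not. Let $\Gamma$ be the compact curve $\{(\xi(t),\zeta(t))\}$ and fix a norm on $\PP_m$. By compactness there is $c>0$ such that $P(b)\ge c\|P\|$ whenever $(a,b)\in\Gamma$, $P\in K$ and $P(a)\ge0$. Since $a$ is free, the minimum
\[
\kappa(a,b)=\min\{P(b):P\in K,\ P(a)=1\}
\]
exists. It lies between two positive constants, and the minimizers $Q_{a,b}$ are uniformly bounded. For nearby points of $\Gamma$ we have $\kappa(a',b')\le Q_{a,b}(b')/Q_{a,b}(a')$. Hence $\kappa$ is Lipschitz on $\Gamma$. Moreover,
\[
P(b)\ge\kappa(a,b)P(a)\qquad\text{for all }P\in K .
\]
This is clear if $P(a)\ge0$. If $P(a)<0$, then $P-P(a)Q_{a,b}$ belongs to $K$ and vanishes at $a$, so it is non-negative at $b$.

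Extend $\kappa$ to a bounded positive Lipschitz function on $\R^2$. Let $\beta$ be the strictly increasing solution of $\beta'(a)=\kappa(a,\beta(a))$ with $\beta(\xi(0))=\zeta(0)$. The function $y=\zeta-\beta(\xi)$ satisfies
\[
\dot y\ge\big(\kappa(\xi,\zeta)-\kappa(\xi,\beta(\xi))\big)\dot\xi\ge-C|y| .
\]
By \textbf{(G)}, $\zeta(1)\ge\beta(\xi(1))\ge\beta(\xi(0))=\zeta(0)\ge\zeta(1)$. So both solutions are periodic, a contradiction.
\end{proof}

\begin{lem}\label{hill}
Assume that \textbf{\upshape(D$_3$)} holds on $I$ with $\sigma=1$. There is $\theta\in C^3(I)$ with $\theta'>0$ such that the following hold for all $P\in K$ and all $a<b$ in $I$.
\begin{itemize}
\item[(i)] For every constant $\theta_0$, $c_3(\tan(\theta-\theta_0))=p$ where the tangent is finite.
\item[(ii)] If $\theta(b)-\theta(a)\in\pi\mathbb Z$, then $\theta'(a)P(a)\le\theta'(b)P(b)$.
\item[(iii)] Let $P(a)=P(b)=0$. If $P<0$ on $(a,b)$, then $|P'(a)|\le|P'(b)|$. If $P>0$ on $(a,b)$, then $|P'(a)|\ge|P'(b)|$.
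\end{itemize}
\end{lem}

\begin{proof}
Write two solutions of $y''+\frac12py=0$ with Wronskian $1$ as $R\cos\theta$ and $R\sin\theta$. Then $\theta'=R^{-2}$. Statement (i) is the classical formula for the Schwarzian derivative of a quotient of two solutions. With $\LL=\LL_{3,p}$ we have
\[
\big(QP''-Q'P'+Q''P+2pQP\big)'=Q\,\LL P+P\,\LL Q .
\]
For (ii) take $Q=y^2$ with $y=R\sin(\theta-\theta(a))$. Then $\LL Q=0$, and at $a$ and $b$ we have $Q=Q'=0$ and $Q''=2\theta'$. Now integrate over $[a,b]$. For (iii) take $Q=P$, which gives $P'(a)^2-P'(b)^2=2\int_a^bP\,\LL P$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

\subsection{The upper bounds}

\begin{proof}[Proof of Theorem \ref{thm1}(i)]
For $k=1,2$ choose a coordinate $u$ on $I$ with $c_k(u)=p$. By Lemma \ref{mono}, the map $h=u\circ H\circ u^{-1}$ satisfies $\sigma c_k(h)\ge0$. So $h-\id$ is monotone if $k=1$, and convex or concave if $k=2$. It has at most $k$ isolated zeros.

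Now let $k=3$. Reversing time if necessary, we assume $\sigma=1$. Take $\theta$ from Lemma \ref{hill}, and consider $N\ge4$ consecutive periodic solutions in $I$. We must show $N\le m^*$.

\smallskip
\emph{Step 1. If $b<b'$ are initial values of periodic solutions in $I$ and $H'\le1$ at both, then $\theta(b')-\theta(b)\ge\pi$.}
Otherwise some $u=\tan(\theta-\theta_0)$ is a coordinate on $[b,b']$. Lemmas \ref{mono} and \ref{hill}(i) give $c_3(h)\ge0$ for $h=u\circ H\circ u^{-1}$. Since $((h')^{-1/2})''=-\frac12(h')^{-1/2}c_3(h)$, the function $(h')^{-1/2}$ is concave. Thus $h'\le1$ between the two fixed points. This forces $h=\id$ there, which is impossible.

\smallskip
\emph{Step 2. Choice of two solutions.}
Among the $N-1$ gaps between our fixed points, there are $n\ge(N-1)/2$ on which $H-\id$ has the same sign. Note that $n\ge2$.

If this sign is positive, then $H'\le1$ at the right ends of these gaps. Let $\xi(0)$ be a point of the first gap and $\zeta(0)$ the right end of the last. If the sign is negative, then $H'\le1$ at the left ends. Let $\xi(0)$ be the left end of the first gap and $\zeta(0)$ a point of the last. In both cases Lemma \ref{two} applies to the solutions $\xi,\zeta$. By Step 1, the function $\ell(t)=\theta(\zeta(t))-\theta(\xi(t))$ satisfies
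\[
\ell(0)>(n-1)\pi,\qquad \ell(1)<\ell(0).
\]
For each integer $j\ge1$, Lemma \ref{hill}(ii) gives $\dot\ell\ge-C|\ell-j\pi|$ when $\ell$ is near $j\pi$. By \textbf{(G)}, $\ell$ never equals $j\pi$. Hence Lemma \ref{two} provides $a<b$ in $I$, a non-zero $P\in K$ and an integer $j\ge n-1\ge1$ with
\begin{equation}\label{ab}
P(a)\ge0\ge P(b),\qquad j\pi<\theta(b)-\theta(a)<(j+1)\pi .
\end{equation}

\smallskip
\emph{Step 3. We have $m\ge2j+3$.}
Let $a=x_1<x_2<\dots<x_{2j+2}=b$ be the points where $\theta$ takes the values
\[
\theta(a)<\theta(b)-j\pi<\theta(a)+\pi<\theta(b)-(j-1)\pi<\dots<\theta(a)+j\pi<\theta(b).
\]
By Lemma \ref{hill}(ii), $(-1)^{i-1}P(x_i)\ge0$ for all $i$. These inequalities are strict if $P(a)>0>P(b)$.

Suppose first that $P\le0$ near $a$ and $P\ge0$ near $b$. Then $a$ and $b$ are multiple zeros. The alternation gives at least $2j-1$ further zeros in $[x_2,x_{2j+1}]$, counted with multiplicities. So $m\ge2j+3$.

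In the remaining case we can move $a$ or $b$ slightly so that \eqref{ab} persists and $P(a)>0$ or $P(b)<0$. Since the other point is free, adding a small element of $K$ gives $P(a)>0>P(b)$. Assume that $m\le2j+2$. Then $P$ has exactly $2j+1$ zeros $z_1<\dots<z_{2j+1}$ in $(a,b)$, all simple. It has at most one other root, which is real and lies outside $[a,b]$. Lemma \ref{hill}(iii) yields
\[
|P'(z_1)|\le|P'(z_2)|,\qquad |P'(z_{2j+1})|\le|P'(z_{2j})| .
\]
But $z_1$ is the smallest root of $P$, or $z_{2j+1}$ is the largest. Every other root is strictly farther from this extreme root than from its neighbour. As $\deg P\ge3$, the factorization of $P$ shows that $|P'|$ is strictly larger at the extreme root than at its neighbour. This is a contradiction.

We conclude that $N\le2n+1\le2j+3\le m$. Since $2n+1$ is odd, $N\le m^*$.

\smallskip
\emph{Step 4. Sharpness.}
Define the polynomial $F$ of degree $m^*$ by
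\[
F(-\cos\vartheta)=\sin\vartheta\,\sin\big((m^*-1)\vartheta\big),
\]
and let $K$ be generated by $\pm F$, $x+1$ and $x-1$. Then $I=(-1,1)$ is a free interval. In the coordinate $\vartheta\in(0,\pi)$ with $x=-\cos\vartheta$, the generators become
\[
\pm\sin\big((m^*-1)\vartheta\big),\qquad \tan(\vartheta/2),\qquad -\cot(\vartheta/2).
\]
Each satisfies $Y'''+(m^*-1)^2Y'\ge0$, so \textbf{(D$_3$)} holds. The $K$-equation $\dot x=F(x)+\varepsilon x$ becomes $\dot\vartheta=\sin((m^*-1)\vartheta)-\varepsilon\cot\vartheta$. For small $\varepsilon>0$ it has $m^*-2$ equilibria near the interior zeros of the sine. Since $m^*-1$ is even, it has one more near each end of $(0,\pi)$.
\end{proof}

\subsection{Arbitrarily many periodic solutions}

Let $I$ be a free interval; after a translation, $0\in I$. Let $\Sigma$ be the set of finite compositions of flow maps $\exp(tP)$ with $t\ge0$ and $P\in K$. Each is considered at the points whose trajectory stays in $I$.

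Every element of $\Sigma$ is the return map of a $K$-equation. To see this, take $S=\sum t_i\chi_i(t)P_i(x)$, where the $\chi_i\ge0$ are smooth, have integral $1$, and have consecutive disjoint supports. Since $I$ is connected and consists of free points, any point of $I$ is sent to any other by some element of $\Sigma$.

\begin{lem}\label{potential}
Fix $k\in\{1,2,3\}$. Suppose that a constant $p_0$ and a sign $\sigma$ satisfy $\sigma(g^*p_0(0)-p_0)\ge0$ for all $g\in\Sigma$ with $g(0)=0$. Then \textbf{\upshape(D$_k$)} holds on $I$.
\end{lem}

\begin{proof}
Let $\sigma=1$; for $\sigma=-1$ use a supremum. Define
\[
p(x)=\inf\{g^*p_0(x):g\in\Sigma,\ g(x)=0\}.
\]
Fix $h\in\Sigma$ with $h(0)=x$. The inequality $(g\circ h)^*p_0(0)\ge p_0$ bounds $g^*p_0(x)$ from below, so $p$ is finite. The composition rule gives
\begin{equation}\label{sub}
h^*p\ge p\qquad\text{for all }h\in\Sigma .
\end{equation}
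Near any point of $I$ there are two elements of $K$ with opposite strict signs. For $x,y$ near that point, their flows provide $h\in\Sigma$ with $h(x)=y$, $h'(x)=1+O(|x-y|)$ and $c_k(h)(x)=O(|x-y|)$. By \eqref{sub},
\[
p(x)\le p(y)+C|x-y|\,(1+|p(y)|).
\]
So $p$ is locally bounded, and therefore locally Lipschitz. Finally take $h=\exp(tP)$ in \eqref{sub} and differentiate at $t=0$. By \eqref{lie}, $\LL_{k,p}P\ge0$ wherever $p$ is differentiable.
\end{proof}

For the rest of this section, assume that none of \textbf{(D$_1$)}, \textbf{(D$_2$)}, \textbf{(D$_3$)} holds on $I$.

\begin{lem}\label{jets}
Let $\mathfrak g$ be the Lie algebra generated by $K$ under the bracket $PQ'-P'Q$. Every finite jet at every point of $I$ is the jet of an element of $\mathfrak g$.
\end{lem}

\begin{proof}
Suppose that $\dim\mathfrak g<\infty$. The bracket of polynomials of distinct degrees $d,d'$ has degree $d+d'-1$. So at most one degree $d\ge2$ occurs in $\mathfrak g$, and if $d\ge3$, then $\mathfrak g$ contains no non-zero constant. Three cases remain.
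\begin{itemize}
\item $\mathfrak g\subset\PP_2$. Then \textbf{(D$_3$)} holds with $p=0$.
\item $\mathfrak g=\R f$. Then $f\ne0$ on $I$, and \textbf{(D$_1$)} holds with $p=-\log|f|$.
\item $\mathfrak g$ has dimension two and contains some $x-c$. Bracketing with $x-c$ has the powers of $x-c$ as eigenvectors, with distinct eigenvalues. So $\mathfrak g$ is spanned by $x-c$ and $(x-c)^d$. Then $c\notin I$, and \textbf{(D$_2$)} holds with $p=-d/(x-c)$.
\end{itemize}
All three are excluded, so $\dim\mathfrak g=\infty$. At any point of $I$, the orders of vanishing of the non-zero elements of $\mathfrak g$ are then unbounded. Bracketing with an element that does not vanish there lowers a positive order by exactly one. Hence every order occurs.
\end{proof}

Let $J^n$ be the $(n+1)$-dimensional manifold of $n$-jets at $0$ of increasing local diffeomorphisms $g$ with $g(0)\in I$. Let $G^n\subset J^n$ be the group of jets with $g(0)=0$. Let $\Sigma^n\subset G^n$ be the semigroup of jets of the elements of $\Sigma$ that fix $0$.

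The flows of the elements of $K$ act on $J^n$ by left composition. By Lemma \ref{jets}, the corresponding vector fields and their brackets span every tangent space. We use Krener's theorem (\cite{Kr}; see also \cite[Section 8.1]{AS}) in the following form. For such a family on a manifold of dimension $d$ and any point $z$, there are members $X_1,\dots,X_d$ for which $t\mapsto\exp(t_dX_d)\circ\dots\circ\exp(t_1X_1)(z)$ has rank $d$ at some point of $(0,\infty)^d$.

Apply this to the jet of the identity, and then compose with an element of $\Sigma$ that brings the image of $0$ back to $0$. We obtain a smooth family $g_t\in\Sigma$, defined for $t$ near some $t^0\in\R^{n+1}$, such that
\begin{equation}\label{family}
g_{t^0}(0)=0,\qquad t\mapsto j^ng_t\in J^n\ \text{ is a local diffeomorphism}.
\end{equation}
In particular $\Sigma^n$ has interior points in $G^n$.

\begin{lem}\label{whole}
$\Sigma^n=G^n$ for every $n\ge1$.
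\end{lem}

\begin{proof}
An additive subsemigroup of $\R$ with an interior point contains arbitrarily long intervals. If it also has elements of both signs, it equals $\R$. By Lemma \ref{potential} with $k=1$, this applies to the numbers $\log g'(0)$, and gives $\Sigma^1=G^1$.

Let $n\ge2$ and assume $\Sigma^{n-1}=G^{n-1}$. The kernel of $G^n\to G^{n-1}$ is $Z=\{x+zx^n\}\cong\R$. It commutes with every jet $g$ with $g'(0)=1$. Compose an interior point of $\Sigma^n$ with a lift to $\Sigma^n$ of the inverse of its $(n-1)$-jet. This gives an interior point $z_0$ of $\Sigma^n$ that lies in $Z$. It now suffices to show that $\Sigma^n\cap Z$ has elements of both signs, because then $Z\subset\Sigma^n$ and so $\Sigma^n=G^n$.

\smallskip
\emph{The case $n\ge4$.} The commutator $\gamma=aba^{-1}b^{-1}$ of $a=x+x^2$ and $b=x+x^{n-1}$ is $x-(n-3)x^n$, a non-trivial element of $Z$. Choose $A,A',B,B'\in\Sigma^n$ equal to $a,a^{-1},b,b^{-1}$ modulo $Z$. For a fixed $z\in Z$ and all integers $l\ge1$,
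\[
A^lB^lA'^lB'^l=\gamma^{l^2}z^l,\qquad B^lA^lB'^lA'^l=\gamma^{-l^2}z^l .
\]
For large $l$ these elements have opposite signs.

\smallskip
\emph{The cases $n=2,3$.} Suppose that only the sign $\sigma$ occurs in $\Sigma^n\cap Z$. Put $\mu(g)=g'(0)^{n-1}$ and $c(g)=\sigma c_n(g)(0)$. Then $c\ge0$ on $\Sigma^n\cap Z$, and
\[
c(gh)=\mu(h)c(g)+c(h).
\]

We first show that $c(g)\ge0$ for all $g\in\Sigma^n$ with $\mu(g)=1$. For $n=2$ such a $g$ lies in $Z$. For $n=3$ and a positive integer $\rho$, choose $h,E,E'\in\Sigma^3$ whose $2$-jets are those of $g^{-1}$, $\rho x$ and $x/\rho$. The element $E'g^lEh^{\rho l}$ lies in $Z$, so
\[
0\le c(E'g^lEh^{\rho l})=l\big(\rho^2c(g)+\rho\,c(h)\big)+\rho^2c(E')+c(E).
\]
Letting first $l\to\infty$ and then $\rho\to\infty$ gives $c(g)\ge0$.

For $\mu(g)\ne1$ put $\tau(g)=c(g)/(1-\mu(g))$, so that $c(g^l)=\tau(g)(1-\mu(g)^l)$. Let $g,h\in\Sigma^n$ with $\mu(g)>1>\mu(h)$. Choose integers $l,j\to\infty$ with $\mu(g)^l\mu(h)^j\to1$. As $z_0$ is an interior point, there are then $r\in\Sigma^n$ near $z_0$ with $\mu(rh^jg^l)=1$. By the previous paragraph,
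\[
0\le c(rh^jg^l)=\mu(g)^l\big(\tau(h)-\tau(g)\big)+O(1).
\]
Hence $\tau(g)\le\tau(h)$. So there is a number $\tau_0$ with $\tau(g)\le\tau_0\le\tau(h)$ for all such $g$ and $h$. This means that $c(g)+(\mu(g)-1)\tau_0\ge0$ for every $g\in\Sigma^n$. Lemma \ref{potential} with $p_0=\sigma\tau_0$ now gives \textbf{(D$_n$)}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(ii)]
Fix $n$ and take $g_t$ as in \eqref{family}. By Lemma \ref{whole}, some $h\in\Sigma$ fixes $0$ and has the $n$-jet of $g_{t^0}^{-1}$. The $n$-jets of the return maps $H_t=h\circ g_t$ then cover a neighbourhood of the identity in $J^n$, while $t$ stays in a small compact set. Fix a small $\eta>0$. For every small $\varepsilon>0$ we can choose $t$ so that
\[
H_t(x)-x=\eta\prod_{i=1}^n(x-i\varepsilon)+O(x^{n+1}),
\]
with uniform bounds on the $(n+1)$-st derivative. As $\varepsilon\to0$, the function $\varepsilon^{-n}(H_t(\varepsilon y)-\varepsilon y)$ tends to $\eta\prod(y-i)$ in $C^1$ on compact sets. So $H_t$ has $n$ hyperbolic fixed points for small $\varepsilon$.
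\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

We first show that one equation can have periodic solutions in only $O(m)$ free intervals. The choice of weights in the proof is the normalization of Forster \cite{Fo}.

\begin{lem}\label{strips}
Let $I_1,\dots,I_n$ be disjoint open intervals with finite left ends $\alpha_1,\dots,\alpha_n$. Suppose that each $I_i$ contains a periodic solution of \eqref{abel}, and that each $S(\alpha_i,\cdot)$ keeps its sign and is not identically zero. Then $n\le3\sqrt2\,\pi m$.
\end{lem}

\begin{proof}
We may assume $n\ge2m+1$. Note that $\bar S(\alpha_i)\ne0$, and that $d\nu_i=S(\alpha_i,t)\,dt/\bar S(\alpha_i)$ is a probability measure on $[0,1]$. Given weights $\rho_i=e^{s_i/2}$, define injective linear maps into the Euclidean space $\R^n$ by
\[
AQ=\big(\rho_iQ(\alpha_i)\big)_i\quad(Q\in\PP_m),\qquad
BR=\big(\rho_iR(\alpha_i)/\bar S(\alpha_i)\big)_i\quad(R\in\PP_{2m}).
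\]
Let $\Pi_A,\Pi_B$ be the orthogonal projections onto their images, and let $e_1,\dots,e_n$ be the standard basis. Taking traces gives $\sum|\Pi_Ae_i|^2=m+1$ and $\sum|\Pi_Be_i|^2=2m+1$.

By the Cauchy--Binet formula, $\det(A^TA)=\sum_JV_J^2\exp(\sum_{i\in J}s_i)$. Here $J$ runs over all subsets of size $m+1$, and $V_J\ne0$ is a Vandermonde determinant. On the hyperplane $\sum s_i=0$ this function tends to infinity with $|s|$, so it has a minimum. Since $\partial_{s_i}\log\det(A^TA)=|\Pi_Ae_i|^2$, at the minimum we have
\begin{equation}\label{lev}
|\Pi_Ae_i|^2=\frac{m+1}{n}\qquad\text{for all }i.
\end{equation}
We fix these weights.

Let $v(x)\in\operatorname{im}A$ and $w(x)\in\operatorname{im}B$ represent evaluation at $x$, that is,
\[
\langle v(x),AQ\rangle=Q(x),\qquad \langle w(x),BR\rangle=R(x).
\]
They are nowhere vanishing polynomial curves of degrees at most $m$ and $2m$. Put $\hat v=v/|v|$ and $\hat w=w/|w|$. By Crofton's formula (see \cite{EK}), the length of $\hat v$ is $\pi$ times the mean number of real zeros of $\langle v(\cdot),e\rangle$ over unit vectors $e$. The same holds for $\hat w$. Therefore
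\begin{equation}\label{crofton}
\int_\R\big(|\hat v'|+|\hat w'|\big)\,dx\le3\pi m .
\end{equation}

Write $v(x)=AQ_x$, so that $Q_x(x)=|v(x)|^2$. Applying the definition of $w(x)$ to $R=S(\cdot,t)Q_x$ gives
\begin{equation}\label{repr}
S(x,t)\frac{|v(x)|}{|w(x)|}=\sum_{i=1}^n\Theta_i(x)\frac{S(\alpha_i,t)}{\bar S(\alpha_i)},\qquad \Theta_i=\hat v_i\hat w_i .
\end{equation}
Let $x(t)$ be a periodic solution in $I_j$. Along it, the left side of \eqref{repr} is the derivative of a function of $x(t)$. Hence $\sum_i\int\Theta_i(x(t))\,d\nu_i=0$. Using the Cauchy--Schwarz inequality, we deduce
\[
\Big|\sum_i\Theta_i(\alpha_j)\Big|\le\sum_i\int_{I_j}|\Theta_i'|\,dx\le\int_{I_j}\big(|\hat v'|+|\hat w'|\big)\,dx .
\]
On the other hand, integrating \eqref{repr} in $t$ for fixed $x$ gives $\sum_i\Theta_i=\bar S\,|v|/|w|$. Also $v(\alpha_j)=\Pi_Ae_j/\rho_j$ and $w(\alpha_j)=\bar S(\alpha_j)\Pi_Be_j/\rho_j$. So the left side above equals $|\Pi_Ae_j|/|\Pi_Be_j|$. Summing over $j$ and using \eqref{crofton}, \eqref{lev} and Jensen's inequality, we get
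\[
3\pi m\ge\sqrt{\frac{m+1}{n}}\sum_{j=1}^n\frac1{|\Pi_Be_j|}\ge n\sqrt{\frac{m+1}{2m+1}}\ge\frac n{\sqrt2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
Necessity is Theorem \ref{thm1}(ii). For sufficiency, consider a $K$-equation with $S\not\equiv0$. There are at most $m$ points $\lambda$ with $S(\lambda,t)\equiv0$. At most $m+1$ free intervals have such a point, or $-\infty$, as their left end. Lemma \ref{strips} applies to any finite set of the other free intervals that contain periodic solutions. So at most $3\sqrt2\pi m+m+1\le15m$ free intervals contain periodic solutions. By Theorem \ref{thm1}(i) and Lemma \ref{oneway}, there are at most $15m\cdot m+m\le16m^2$ isolated periodic solutions.
\end{proof}

For the lower bound we use about $m/8$ polynomials, each oscillating about $m/8$ times in its own free interval. Long translations along a common flow keep them from interfering.

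\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
Let $d=\lfloor(m-3)/8\rfloor$. Let $-T$ be the Chebyshev polynomial of degree $2d+1$, and put $f=T'$. The set $\{f>0\}$ consists of $d$ bounded intervals $J_j=(\alpha_j,\beta_j)$, and $T(\beta_j)=1$. Fix points $\xi_j\in J_j$.

\smallskip
\emph{Step 1. The oscillating polynomials.} For $\eta>0$ let
\[
q(z)=\eta+\sum_{i=0}^{2d}\frac{(-1)^iz^{2i}}{(2i)!},\qquad\text{so that}\qquad q''+q=\eta+\frac{z^{4d}}{(4d)!}.
\]
By Taylor's formula, $\int_0^zq-\eta z$ differs from $\sin z$ by less than $1$ for $|z|\le(4d+3)/e$. Evaluate it at the odd multiples of $\pi/2$. For $m$ large and a fixed small $\eta$, we find that $\int_0^zq$ changes sign at least $(8d+6)/(e\pi)-2\ge0.9d$ times. For $\delta>0$ put
\[
h_j(x)=q\Big(\frac{x-\xi_j}{\delta}\Big),\qquad \phi_j(x)=\int_{\xi_j}^xf\,h_j .
\]
As $\delta\to0$, we have $\phi_j(\xi_j+\delta z)/(\delta f(\xi_j))\to\int_0^zq$. So for small $\delta$, the polynomial $\phi_j$ changes sign at least $0.9d$ times in $J_j$.

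\smallskip
\emph{Step 2. The inequalities.} Let $D=f\,d/dx$ and $\omega_j=f(\xi_j)/\delta$. If $\phi'=fh$, then $D\phi=f^2h$ and $D^3\phi+\omega_j^2D\phi=f^2E_j[h]$, where
\[
E_j[h]=f^2h''+5ff'h'+(4f'^2+2ff'')h+\omega_j^2h .
\]
On $\bar J_j$, with $z=(x-\xi_j)/\delta$, we have $|f^2-f(\xi_j)^2|\le C\delta|z|$. Thus
\[
\delta^2E_j[h_j]=f(\xi_j)^2(q''+q)(z)+O\big(\delta(1+|z|)^{4d}\big),
\]
which is positive for small $\delta$. For $i\ne j$, the function $\delta^{4d}h_i$ converges in $C^2(\bar J_j)$ to the positive function $(x-\xi_i)^{4d}/(4d)!$, while $\omega_j\to\infty$. We can therefore fix $\delta$ so small that Step 1 applies and, for all $i$ and $j$,
\[
E_j[h_i]>0\ \text{ and }\ E_j[1+3T^2]>0\ \text{ on }\bar J_j,\qquad h_i>0\ \text{ outside }J_i .
\]

\smallskip
\emph{Step 3. The cone.} By Hermite interpolation there is a polynomial $\psi$ of degree at most $4d-1$ such that $\psi'$ vanishes at all zeros of $f$ and
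\begin{equation}\label{level}
\psi(\beta_j)=-\sum_{i<j}\phi_i(\alpha_j)-\sum_{j<i\le d}\phi_i(\beta_j),\qquad j=1,\dots,d.
\end{equation}
Put $\phi_{d+1}=\psi+M(T^3+T-2)$. Then $\phi_{d+1}(\beta_j)=\psi(\beta_j)$, and $\phi_{d+1}'=fh_{d+1}$ with $h_{d+1}=\psi'/f+M(1+3T^2)$. Choose $M$ so large that $h_{d+1}>0$ on $\R$ and $E_j[h_{d+1}]>0$ on each $\bar J_j$.

Let $K$ be generated by $\pm f$ and $f\phi_1,\dots,f\phi_{d+1}$. These have degree at most $8d+3\le m$. The free intervals are the components of $\{f\ne0\}$. By Remark \ref{edge}, \textbf{(D$_3$)} holds on each $J_j$ and \textbf{(D$_1$)} holds on the other components. Hence $N(K)<\infty$.

\smallskip
\emph{Step 4. The periodic solutions.} Let $\Phi_s$ be the flow of $f$. For $R,\varepsilon>0$, compose the maps $\Phi_{-iR}\circ\exp(\varepsilon f\phi_i)\circ\Phi_{iR}$, $i=1,\dots,d+1$. The result is the return map of a $K$-equation. In the coordinate $u=\int dx/f$ on $J_j$, its displacement is
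\[
\varepsilon\,W(x)+O(\varepsilon^2),\qquad W(x)=\sum_{i=1}^{d+1}\phi_i(\Phi_{iR}(x)).
\]
For $y\in J_j$, the point $\Phi_s(y)$ tends to $\alpha_j$ as $s\to-\infty$ and to $\beta_j$ as $s\to+\infty$. By \eqref{level}, $W(\Phi_{-jR}(y))\to\phi_j(y)$ as $R\to\infty$. Take $R$ large and then $\varepsilon$ small. The displacement then changes sign at least $0.9d$ times in each $J_j$. So $N(K)\ge0.9d^2\ge m^2/100$ for large $m$.
\end{proof}

\section{Application to hypotheses on straight lines}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm3}]
On a free interval put $w=e^{-p}$. Then \textbf{(D$_1$)} says that the functions $P/w$, $P\in K$, are all monotone in the same direction. Recall that we assume $H\ne\id$.

We first check that $\bar S\not\equiv0$. Otherwise $S(\lambda,\cdot)\equiv0$ at every non-free point, so there is a free interval. On it the monotone functions $S(\cdot,t)/w$ have zero mean in $t$, so each is constant. Then $S=a(t)f(x)$ with $\int_0^1a=0$, which gives $H=\id$.

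If a solution stays in a subinterval $[\alpha,\beta]$ of a free interval, monotonicity shows that
\begin{equation}\label{sandwich}
\int_{x(0)}^{x(1)}\frac{dx}{w}=\int_0^1\frac{S(x(t),t)}{w(x(t))}\,dt
\quad\text{lies between}\quad\frac{\bar S(\alpha)}{w(\alpha)}\ \text{ and }\ \frac{\bar S(\beta)}{w(\beta)} .
\end{equation}
So a free interval that contains a periodic solution contains a zero of $\bar S$. By Theorem \ref{thm1}(i) it contains no second periodic solution. By Lemma \ref{oneway}, the remaining periodic solutions are zeros of $\bar S$ at non-free points. This proves the first assertion.

For the second, we show that a constant solution $\lambda$ has the same multiplicity as the zero $\lambda$ of $\bar S$. Let $\lambda=0$ and write $S=b(t)x^j+O(x^{j+1})$ with $b\not\equiv0$. If $\int_0^1b\ne0$, both multiplicities equal $j$.

If $\int_0^1b=0$, then $b$ takes both signs, so some interval $(0,\delta)$ consists of free points. Apply the monotonicity of $S(\cdot,t)/w$ at one time with $b>0$ and one with $b<0$. This gives $w\asymp x^j$ as $x\to0^+$, meaning that the ratio lies between positive constants. The solution starting at a small $x_0>0$ stays in $[cx_0,Cx_0]$. If $\bar S$ has order $r$ at $0$, then \eqref{sandwich} gives $|H(x_0)-x_0|/x_0^j\asymp x_0^{r-j}$. So the multiplicity is $r$.

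Finally, let $K$ be the cone defined by \textbf{(H)}, and let $f=\prod(x-\lambda_i)$. As in \cite{HL},
\[
\Big(\frac Pf\Big)'=-\sum_{i=1}^m\frac{P(\lambda_i)}{f'(\lambda_i)}\,\frac1{(x-\lambda_i)^2},
\]
and all the numbers $P(\lambda_i)/f'(\lambda_i)$ have the same weak sign. The $\lambda_i$ are not free, so \textbf{(D$_1$)} holds on each free interval with $p=-\log|f|$. A periodic solution in a free interval has $\log H'=\int_0^1f\,\partial_x(S/f)\,dt$. This is non-zero unless all $S(\lambda_i,\cdot)$ vanish identically. In that case $S=a(t)f(x)$, and the existence of such a solution forces $\int_0^1a=0$ and $H=\id$.
\end{proof}

\begin{rem}
Theorem \ref{thm3} applies whenever $f\,\partial_xS-f'S$ keeps its sign on $\R\times[0,1]$ for some polynomial $f\ne0$. Indeed, the cone so defined has no free point at a zero of $f$, and $p=-\log|f|$ works elsewhere. The polynomial $f$ may have any degree and may have multiple or non-real zeros. Hypothesis \textbf{(H)} is the case in which $f$ has degree $m$ and $m$ simple real zeros. The criterion of \cite{AGG} corresponds to $f=x^2(bx-a)$.
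\end{rem}

\begin{proof}[Proof of Corollary \ref{lines}]
The first case follows from Theorem \ref{thm3}. In the second case there is a polynomial $g$ of degree at most $m-2$ with $\sigma_ig(\lambda_i)>0$ for all $i$.

Consider first the linear space $K_0$ spanned by $x^{m-1}$ and $x^m$, on its free interval $(0,\infty)$. Hypothesis \textbf{(D$_k$)} would require $\LL_{k,p}x^j=0$ for $j=m-1$ and $j=m$. For $k=1$ this reads $xp'=-j$, which cannot hold for both values. For $k=2,3$, dividing by $x^{j-k}$ and subtracting shows that $x^{k-1}p$ is a constant $c$. The equations then become $j=-c$ for $k=2$, and $j(j-2)=-2c$ for $k=3$. Again neither can hold for both values of $j$.

By Theorem \ref{thm1}(ii), for each $n$ some equation $\dot z=A(t)z^m+B(t)z^{m-1}$ has $n$ hyperbolic periodic solutions. (Examples of this kind go back to \cite{LN,GG}.) Choose $C>0$ so large that
\[
\dot x=R^{2-m}\big(R^{-1}A(t)x^m+B(t)x^{m-1}+Cg(x)\big)
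\]
is a $K$-equation for all $R\ge1$. In the variable $z=x/R$ it reads
\[
\dot z=A(t)z^m+B(t)z^{m-1}+CR^{1-m}g(Rz).
\]
The last term is $O(1/R)$ in $C^1$ on compact sets. So the $n$ hyperbolic periodic solutions persist for large $R$, and $N(K)=\infty$.
\end{proof}

\end{document}
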